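\documentclass[amssymb]{revtex4-1}
\usepackage{amsmath}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{Result #1.} \emph{#2}\par\medskip}

\begin{document}

\title{The Wyld and Martin-Siggia-Rose Formalisms for Fluid Turbulence:\\ Equivalence to All Orders and Inequivalence of Their Closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wyld's formalism for turbulence renormalizes one vertex function, whereas that of Martin, Siggia, and Rose (MSR) renormalizes three. Berera, Salewski, and McComb showed that the two nevertheless agree to fourth order. We prove that they agree to all orders: the one-vertex resummation counts every diagram exactly once, and the two additional MSR vertices are explicit series in Wyld's quantities. We then show that this equivalence does not pass to the closures obtained by truncation. Every loop truncation of the MSR equations preserves absolute equilibrium. Beyond the Direct Interaction Approximation, every truncation that renormalizes Wyld's vertex but not both of the others fails to do so for some energy-conserving system. The lowest vertex-renormalized Wyld-Lee closure fails at sixth order, by an explicit sum of squares that is nonzero for three-dimensional isotropic equipartition. No finite set of further one-vertex diagrams, with any coefficients, restores equilibrium in general.
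\end{abstract}

\maketitle

\section{Introduction}

\subsection{Closure theories and formalisms in turbulence}

A statistical closure replaces the infinite moment hierarchy of a turbulent fluid by a finite set of equations. A formalism is the complete structure from which such closures are obtained by truncation. The two standard Eulerian formalisms are those of Wyld \cite{Wyld} and of Martin, Siggia, and Rose (MSR) \cite{MSR}. Both give Kraichnan's Direct Interaction Approximation (DIA) \cite{K59} at lowest order. They part company when the vertex is renormalized, since Wyld has one vertex function and MSR have three. MSR took this to mean that Wyld's treatment was wrong. Lee \cite{Lee} had earlier removed a double counting from the propagator equation by leaving its leftmost vertex bare.

Berera, Salewski, and McComb \cite{BSM} derived Lee's prescription from the equations of motion and called the outcome the Improved Wyld-Lee Renormalized Perturbation Theory. By listing diagrams, they showed that it agrees with MSR to fourth order. Among earlier work, the closest is that of L'vov and Procaccia \cite{LP}, who showed that Wyld's diagrams coincide order by order with those of the functional integral, and who also gave a dressed-vertex representation. The general theory of vertex renormalization is due to de Dominicis and Martin \cite{DM} (see also \cite{Berges}), and it resums all components of the vertex together. We know of no proof beyond fourth order that a single component can be resummed on its own.

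Vertex-renormalized closures go back to Kraichnan \cite{K61} and are reviewed by Krommes \cite{Krommes}. Closures derived from MSR remain in use \cite{Calzetta,FF}. There are thus two questions: whether the formalisms agree at every order, and whether the closures that they supply are interchangeable.

\subsection{Equations and quantities}

We cut off the spectral Navier-Stokes equation and expand the velocity in real orthonormal solenoidal modes, which gives
\begin{equation}\label{nse}
\partial_t u_a+\Lambda_{ab}u_b=f_a+\tfrac12\lambda M_{abc}u_bu_c,\qquad M_{abc}=M_{acb},\qquad t>0 .
\end{equation}
Here $\Lambda$ is the viscous operator and $\lambda$ is a bookkeeping parameter. In Fourier variables $M_{ijl}(\mathbf k)=-i(k_jP_{il}+k_lP_{ij})$, where $P$ is the transverse projector. This is twice the operator $M^{(0)}$ of \cite{BSM}. Unless a particular flow is named, our arguments apply to any system of the form \eqref{nse}. In an infinite homogeneous fluid, mode sums become integrals and traces are taken per unit volume.

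The force and the initial velocity are independent Gaussian fields of zero mean. The quantities of interest are the correlator $C_{ab}(t,t')=\langle u_a(t)u_b(t')\rangle$ and the propagator $R_{ab}(t,t')=\langle\delta u_a(t)/\delta f_b(t')\rangle$. We take a white force and combine the two sources of randomness in
\begin{equation}
F(t,s)=D\,\delta(t-s)+C(0,0)\,\delta(t)\delta(s).
\end{equation}
Whiteness is not used before Sec.~\ref{closures}. As in \cite{BSM}, the mean velocity is zero and tadpole diagrams are omitted. Products of kernels imply time integration, and $R^{T}(t,s)=R(s,t)^{T}$.

\subsection{Example: Absolute equilibrium}

Suppose that the nonlinear term conserves a positive quadratic form, such as the energy. In coordinates where this form is $u_au_a$,
\begin{equation}\label{cyc}
M_{abc}+M_{bca}+M_{cab}=0 .
\end{equation}
Absolute equilibrium \cite{TDLee} is the case $C(0,0)=1$, $D=\Lambda+\Lambda^T$. It includes the truncated Euler equation, $\Lambda=D=0$. The exact statistics are then stationary and obey the fluctuation-dissipation relation:
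\begin{equation}\label{fdr}
C(t,t)=1,\qquad C(t,t')=R(t,t')=R(t-t')\quad(t>t').
\end{equation}
We say that a closure \emph{preserves equilibrium} if its solution obeys \eqref{fdr}. The DIA does so \cite{K58}. Order-by-order versions of \eqref{fdr} are known for the line-renormalized and bare expansions \cite{DH,Kumaran}.

Sections \ref{wyld} and \ref{setup} prove the equivalence of the formalisms to all orders. The rest of Sec.~\ref{msr} shows that the MSR closures preserve equilibrium. Section \ref{comp} shows that the closures with fewer vertices do not.

\section{The Wyld Formalism}\label{wyld}

\subsection{Wyld's Diagrammatic Method}

Iterating \eqref{nse} and averaging produces graphs with three-valent vertices and labelled external legs. Each vertex carries $\lambda M$, and we \emph{mark} the line attached to its first index. No line is marked at both ends. A line with one mark is a propagator, running forward in time from the marked end. A line with no mark is a correlator.

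A diagram $g$ has weight $1/|\Aut g|$, where automorphisms preserve the marks and fix the legs. In the normalization of \cite{BSM}, a diagram with $n$ vertices has weight $2^n/|\Aut g|$, which accounts for the factor $\wp=2$ found there.

A closed loop of propagators vanishes by causality, so diagrams containing one may be kept or dropped at will. In any other diagram, following the marks from a vertex leads to a unique marked leg.

The \emph{completion} of a two-leg diagram is formed by joining its legs into one line. The completion of a three-leg diagram is formed by joining its legs to one extra vertex. A diagram is a \emph{skeleton} if its completion cannot be disconnected by cutting fewer than three lines. Equivalently, it is one-line irreducible and has no self-energy insertions.

We start from the known line renormalization \cite{Wyld,LP}. With $R^{(0)}=(\partial_t+\Lambda)^{-1}$,
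\begin{equation}\label{dyson}
R=R^{(0)}+R^{(0)}\Sigma_RR,\qquad C=R\,(F+\Sigma_C)\,R^T .
\end{equation}
Here $\Sigma_R$ and $\Sigma_C$ are the weighted sums of two-leg skeletons with exact lines and bare vertices. In $\Sigma_R$ only the left leg is marked, and in $\Sigma_C$ both are.

Let $\cM^\alpha$, $\cM^\beta$ and $\cM^\gamma$ be the corresponding sums of three-leg skeletons with one, two and three marked legs. The first is Wyld's vertex function. Removing the leftmost vertex from a two-leg skeleton leaves a three-leg skeleton with the same completion, and conversely. Hence
\begin{align}
\Sigma_R&=\lambda M\left(RC\,\cM^\alpha+\tfrac12RR\,\cM^\beta\right),\label{sr}\\
\Sigma_C&=\lambda M\left(\tfrac12CC\,\cM^\alpha+RC\,\cM^\beta+\tfrac12RR\,\cM^\gamma\right),\label{sc}
\end{align}
where each $R$ runs from a marked leg of $\cM$ to the bare vertex.

\subsection{Vertex Renormalization to All Orders}\label{blocks}

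An \emph{exit} of a set of vertices is a leg or a line that leaves the set. A \emph{block} of a skeleton is a set of its vertices with exactly three exits. A block is itself a three-leg skeleton. Its type is $\alpha$, $\beta$ or $\gamma$ according as one, two or three exits are marked at their inner ends. A set with no marked exit contains a propagator loop. Every bare vertex is a block of type $\alpha$.

Let $d(X)$ be the number of lines of the completion that leave a set $X$. Counting lines gives
\begin{equation}\label{sub}
d(X\cap Y)+d(X\cup Y)\le d(X)+d(Y),\qquad d(X\setminus Y)+d(Y\setminus X)\le d(X)+d(Y).
\end{equation}
Also $d(X)\equiv|X|\pmod 2$, because the vertices are three-valent. Two facts follow. The first is a case of the known non-crossing property of odd minimum cuts \cite{DKL}.

(i) \emph{If two blocks $X,Y$ intersect and neither contains the other, then $X\cup Y$ is the whole completion.} Otherwise all four sets on the left of \eqref{sub} have $d\ge3$, and so they have $d=3$. Then $|X\cap Y|$ and $|X\setminus Y|$ are odd. This makes $|X|$ even, contrary to $d(X)=3$. In a three-leg skeleton no block contains the extra vertex, so any two blocks are nested or disjoint.

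(ii) \emph{Inserting a three-leg skeleton $B$ in place of a vertex of a skeleton gives a skeleton.} A cut that does not divide $B$ is a cut of the old completion. If the cut divides $B$, let $X$ be a side that misses some vertex outside $B$. Then $d(X)\ge d(X\cap B)+d(X\cup B)-d(B)\ge3$.

Now choose a set $\cS$ of vertex types to be renormalized, with $\alpha\in\cS$. Consider three-leg skeletons with at least three vertices, each vertex being of a type in $\cS$. Call such a skeleton \emph{$\cS$-irreducible} if its only blocks with type in $\cS$ are single vertices and, possibly, the whole diagram. Let $\cI^\tau_\cS$ be the set of these diagrams of type $\tau$.

Let $g$ be a three-leg skeleton with at least three bare vertices. By (i), its maximal proper blocks with type in $\cS$ partition its vertices. Contracting each of them to a vertex gives a skeleton $h$, which is $\cS$-irreducible by maximality.

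Conversely, take an $\cS$-irreducible $h$ and insert at each vertex $v$ a skeleton $b_v$ with bare vertices and matching marks. By (ii) the outcome is a skeleton. Suppose that a proper block with type in $\cS$ strictly contained some $b_v$. By (i) it would be a union of several of the $b_v$, contrary to the irreducibility of $h$. The $b_v$ are therefore the maximal blocks, and the two constructions are inverse to each other.

It remains to check the weights. The diagrams $g$ that contract to $h$ correspond to the orbits of $\Aut h$ on the assignments $v\mapsto b_v$. Moreover, $|\Aut g|$ is the order of the stabilizer times $\prod_v|\Aut b_v|$. By the orbit-stabilizer theorem, the weighted sum of these diagrams is $1/|\Aut h|$ times the value of $h$ with $\sum_b b/|\Aut b|$ at each vertex. Thus
\begin{equation}\label{vertex}
\cM^\tau=\delta_{\tau\alpha}\,\lambda M+\sum_{h\in\cI^\tau_\cS}\frac{h[R,C,\cM]}{|\Aut h|},\qquad\tau=\alpha,\beta,\gamma ,
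\end{equation}
where only vertex functions with type in $\cS$ occur on the right.

\subsection{Improved Wyld-Lee Renormalized Perturbation Theory}

Take $\cS=\{\alpha\}$. For $\tau=\alpha$, Eq.~\eqref{vertex} is Wyld's vertex equation. For $\tau=\beta,\gamma$ it is an explicit formula in $R$, $C$ and $\cM^\alpha$. Substituting it in \eqref{sr} and \eqref{sc} gives equations in which the leftmost vertex is bare and every other vertex is Wyld's. This is the Improved Wyld-Lee theory, now with its irreducible diagrams specified at every order. Each order in $\lambda$ is determined by lower orders, so the equations have a unique solution in powers of $\lambda$. By construction, that solution is the primitive expansion.

With three vertices there are three, two and one irreducible diagrams of types $\alpha$, $\beta$ and $\gamma$, as in \cite{BSM}. With five vertices the completion is either the complete bipartite graph $K_{3,3}$ or the triangular prism. Every marking of the first is irreducible. A marking of the second is irreducible when the triangle away from the extra vertex has type $\beta$ or $\gamma$.

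Wyld's original correlator equation renormalizes every vertex of $\Sigma_C$, including the leftmost. It too is correct to all orders. To see this, keep only diagrams without propagator loops, a property unaffected by inserting or contracting $\alpha$-blocks. By (i), two $\alpha$-blocks can overlap without nesting only if together they cover the diagram. Both legs are marked, so the only marked exit of one block is then the left leg, and that of the other is the right leg. The marks would lead from a common vertex to both legs, which is impossible.

The argument of Sec.~\ref{blocks} therefore applies. It expresses $\Sigma_C$ as the sum of two-leg skeletons whose only $\alpha$-blocks are single vertices, with $\cM^\alpha$ at every vertex. In $\Sigma_R$ only one leg is marked and the overlap does occur. This is the double counting that Lee removed.

\section{The Martin-Siggia-Rose Formalism}\label{msr}

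\subsection{Setting up the Formalism}\label{setup}

MSR combine the velocity ($+$) and its adjoint ($-$) in a doublet. The doublet line $G$ has $G_{++}=C$, $G_{+-}=R$, $G_{-+}=R^T$ and $G_{--}=0$. The bare doublet vertex $\cM^{(0)}$ is symmetric. Its nonzero components are the permutations of $\cM^{(0)}_{-++}=\lambda M$. The MSR equations are
\begin{equation}\label{msreq}
G=G^{(0)}+G^{(0)}\Sigma G,\qquad\Sigma=\tfrac12\cM^{(0)}GG\cM,\qquad\cM=\cM^{(0)}+\frac{\delta\Sigma}{\delta G}GG\cM ,
\end{equation}
where the derivative is taken before $G_{--}$ is set to zero.

Their solution in powers of $\lambda$ is known \cite{MSR,DM}. The self-energy $\Sigma$ and the vertex $\cM$ are the sums of all two-leg and three-leg skeleton graphs, with line $G$, vertex $\cM^{(0)}$ and the usual symmetry factors.

Summing over the doublet indices of a graph is the same as summing over its markings, with a minus index as a mark. So $\Sigma_{-+}=\Sigma_R$ and $\Sigma_{--}=\Sigma_C$. The components $\cM_{-++}$, $\cM_{--+}$ and $\cM_{---}$ are $\cM^\alpha$, $\cM^\beta$ and $\cM^\gamma$, while $\cM_{+++}=0$. Together with Sec.~\ref{wyld}, this gives the following.

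\result{1}{For every $\cS$ containing $\alpha$, Eqs.~\eqref{dyson}--\eqref{sc} and \eqref{vertex} have a unique solution in powers of $\lambda$, and it is the solution of the MSR equations. In particular, the Improved Wyld-Lee and MSR formalisms give the same correlator, propagator and vertex functions to all orders. Wyld's original correlator equation also holds to all orders.}

\subsection{Closures Obtained by Truncation}\label{closures}

The \emph{closure $(\cS,L)$} keeps in \eqref{vertex} the diagrams with at most $L$ loops, that is, at most $2L+1$ vertices. A truncated $\Sigma_C$ need not be symmetric. As is usual in time stepping, we use \eqref{sc} for $t>s$ and extend it by symmetry.

Let $T$ be the triple correlation formed by attaching exact lines to the vertex functions: $R$ at each marked leg and $C$ at each unmarked leg. For $t>t'$ the correlator obeys
\begin{align}
(\partial_t+\Lambda)C(t,t')&=K(t,t'),\label{evol}\\
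K&=\Sigma_RC+\Sigma_CR^T,\qquad K_{ad}(t,t')=\tfrac12\lambda M_{abc}T_{bcd}(t,t,t').\label{K}
\end{align}
At equal times,
\begin{equation}\label{equal}
\frac{d}{dt}C(t,t)+\Lambda C+C\Lambda^T=D+K(t,t)+K(t,t)^T .
\end{equation}

The case $L=0$ is the DIA. We call $(\{\alpha\},L)$ the Wyld-Lee closure and $(\{\alpha,\beta,\gamma\},L)$ the MSR closure. The case $L=1$ is what the rules of \cite{BSM} give at the order displayed there.

The first diagrams omitted from $T$ are of order $\lambda^{2L+3}$. Every closure $(\cS,L)$ therefore gives $R$ and $C$ exactly through order $\lambda^{2L+2}$. Each also conserves every quadratic invariant $Q_{ab}u_au_b$ of the nonlinear term. Indeed, $T_{abc}(t,t,t)$ is fully symmetric, and the symmetric part of $Q_{ad}M_{dbc}$ vanishes.

For finitely many modes and a finite time interval, the series solution of a closure converges at small $|\lambda|$. To see this, regard the lines as bounded functions of their times and the vertices as finite measures. Each diagram is then a bounded multilinear map. At $\lambda=0$ the linearized equations are the identity plus the nilpotent dependence of $C$ on $R$, so the analytic implicit function theorem applies. In this setting, the order-by-order statements below describe actual solutions.

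\subsection{Absolute Equilibrium in the MSR Closures}\label{earliest}

The following is a time-ordered form of the cancellation behind the known fluctuation-dissipation theorems \cite{DH,Kumaran}. Assume \eqref{cyc}, and suppose that $C=R+R^T$ at unequal times.

Take an unmarked graph with bare vertices, and fix the times of its vertices. A line cannot be marked at its later end. It has the same value whether it is marked at its earlier end or not marked at all. The sum over markings therefore factorizes, with each vertex choosing independently among its lines to later times. If all three choices are open to some vertex, the sum vanishes by \eqref{cyc}.

Apply this first to the primitive expansion of $T$ in equilibrium, where the bare lines obey $C^{(0)}=R^{(0)}+R^{(0)T}$. No vertex can precede all three external times, or follow all three. Hence \emph{the sum over all markings of any one graph vanishes at equal times, and is invariant under a common shift of the three times}.

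Next consider the MSR closure. Here irreducibility does not depend on the marks. Iterating the truncated Eq.~\eqref{vertex} therefore expresses the self-energies through unmarked graphs with bare vertices, each summed over all its markings.

Let the left leg be at time $t$ and the right leg at time $s<t$. In $\Sigma_R$ and $\Sigma_C$, the contribution vanishes if the earliest vertex is an internal one, so the earliest vertex must be the right one. In $\Sigma_R$ that vertex marks one of its two internal lines, and in $\Sigma_C$ it marks the leg. Equation \eqref{cyc} then gives
\begin{equation}\label{sigmafdr}
\Sigma_C(t,s)=-\Sigma_R(t,s),\qquad t>s .
\end{equation}
Moreover, all vertices of $\Sigma_R$ lie between $s$ and $t$. So $\Sigma_R$ depends only on the time difference if $R$ does.

Now solve the propagator equation with $C$ replaced by $R+R^T$. Order by order, $R$ is a function of $t-t'$. By \eqref{sigmafdr}, the integrals over $(0,t')$ in \eqref{K} cancel, leaving
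\begin{equation}
K(t,t')=\int_{t'}^t\Sigma_R(t,s)R(s,t')\,ds .
\end{equation}
Thus \eqref{evol} is the propagator equation itself. Also $K(t,t)=0$, so $C(t,t)=1$ solves \eqref{equal}. The solution is unique, and we have shown the following.

\result{2}{For every $L$, and every system obeying \eqref{cyc}, the MSR closure preserves equilibrium.}

\section{Comparison}\label{comp}

We now test the closures with fewer vertices in equilibrium. We set $\Lambda=D=0$, so that $C^{(0)}=1$ and $R^{(0)}$ is a step function. Viscosity with matching forcing multiplies each bare line by $1+O(t)$. At each order in $\lambda$ it leaves the leading short-time term unchanged, so the failures found below persist for every viscosity.

\subsection{The Wyld-Lee Closure at Sixth Order}\label{sixth}

Take the closure $(\{\alpha\},1)$. At order $\lambda^5$, its $T$ contains every marking of each graph with a self-energy insertion, and no marking of $K_{3,3}$. From the prism it contains only the markings in which the triangle away from the extra vertex has type $\alpha$. Let $\cD$ be the derivative under a common shift of the external times. By Sec.~\ref{earliest}, only these prism diagrams contribute to $\cD T$.

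Label the prism by an outer triangle $0,1,2$ and an inner triangle $0',1',2'$, joined by rungs $ii'$. Let $0$ be the extra vertex. The legs from $0'$, $1$ and $2$ end at times $\tau_0$, $\tau_1$ and $\tau_2$. Write $i\to j$ for the tensor $M$ at vertex $i$, marked on its line to $j$.

Acting on the time integrals, $\cD$ leaves boundary terms in which one vertex sits at time zero. If that vertex is $1$ or $2$, the sum over its marks vanishes. Suppose that it lies in the inner triangle. Of the other two inner vertices, one must then mark its rung and the other must point to that one. The vertex at time zero may point to either of them. By \eqref{cyc}, these two choices add up to minus the choice in which it marks its own rung.

Up to the reflection $1\leftrightarrow2$, there are three cases, listed in Table~\ref{tab}. In case $n$, let $B_n$ be the inner triangle with two rungs marked. Let $F_n$ be the sum of the marks at $1$ and $2$, weighted by the entries of the table. Each entry follows from the rule that a tree of $m$ vertices feeding a leg at time $\tau$ contributes $\tau^m$ divided by the product of the sizes of the subtrees at its vertices.

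\begin{table}[h]
\caption{The integrals over the four remaining vertex times, multiplied by 24.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Case & I & II & III\\
Vertex at time zero & $1'$ & $2'$ & $0'$\\
Mark inside the inner triangle & $2'\to0'$ & $0'\to1'$ & $2'\to1'$\\ \hline
$1\to0,\quad 2\to0$ & $12\tau_0^2\tau_1\tau_2$ & $4\tau_1^3\tau_2$ & $4\tau_1^3\tau_2$\\
$1\to0,\quad 2\to1$ & $6\tau_0^2\tau_1^2$ & $3\tau_1^4$ & $3\tau_1^4$\\
$1\to0,\quad 2\to2'$ & $4\tau_0^3\tau_1$ & $0$ & $\tau_1^4$\\
$1\to2,\quad 2\to0$ & $6\tau_0^2\tau_2^2$ & $\tau_2^4$ & $\tau_2^4$\\
$1\to2,\quad 2\to2'$ & $\tau_0^4$ & $0$ & $0$
\end{tabular}
\end{ruledtabular}
\end{table}

Summing over the six ways of assigning the legs, we obtain at this order
\begin{equation}\label{DT}
\cD T=-\frac{\lambda^5}{24}\sum_{\text{legs}}\ \sum_{n=\mathrm{I}}^{\mathrm{III}}B_nF_n .
\end{equation}

\subsubsection{A sum of squares}

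If $C$ were stationary, then $(\partial_t+\partial_{t'})\tr K$ would vanish. Its sixth-order term is a quartic form $\lambda^6\sum_jV_jt^{4-j}t'^j$. In $\tr K$ the bare vertex of \eqref{K} becomes vertex $0$, and it marks the leg at time $t'$. The reflection cancels the factor $\tfrac12$ in \eqref{K}.

Consider the combination $\sum_j\ell_jV_j$ with
\begin{equation}
(\ell_0,\ell_1,\ell_2,\ell_3,\ell_4)=(0,-6,-2,3,24).
\end{equation}
By \eqref{DT},
\begin{equation}\label{comb}
\sum_j\ell_jV_j=-\frac1{24}\sum_n(B_n,\tilde F_n).
\end{equation}
Here $(\cdot,\cdot)$ is contraction along the three rungs, which is a Euclidean inner product. The outer triangle $\tilde F_n$ is obtained from $F_n$ by the replacement
\begin{equation}
\tau_0^a\tau_1^b\tau_2^c\ \longmapsto\ \ell_a\,(0\to0')+\ell_b\,(0\to1)+\ell_c\,(0\to2).
\end{equation}

At vertex $i$ of either triangle, let $e_i$ be the mark on the rung, and let $a_i=(i\to i+1)-(i\to i-1)$, with indices modulo 3. Then \eqref{cyc} gives $(i\to i\pm1)=\tfrac12(-e_i\pm a_i)$. Define the triangle tensors
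\begin{equation}
\Phi=e_0e_1e_2,\qquad\Psi_i=a_ie_{i+1}e_{i+2},\qquad\Theta_i=e_ia_{i+1}a_{i+2},\qquad\Omega=a_0a_1a_2 .
\end{equation}
For example, $\Phi_{abc}=M_{aij}M_{bjl}M_{cli}$. In this basis,
\begin{equation}
2B_{\rm I}=-\Phi+\Psi_2,\qquad2B_{\rm II}=-\Phi+\Psi_0,\qquad2B_{\rm III}=-\Phi-\Psi_2 .
\end{equation}
Expanding the table gives
\begin{align}
\tfrac23\tilde F_{\rm I}&=-10\Phi+4\Psi_0+8\Psi_1-8\Psi_2-10\Theta_0-2\Theta_1+2\Theta_2,\nonumber\\
\tfrac23\tilde F_{\rm II}&=-7\Phi+7\Psi_0-3\Psi_1-5\Psi_2-9\Theta_0+5\Theta_1+11\Theta_2+\Omega,\\
\tfrac23\tilde F_{\rm III}&=-3\Phi+3\Psi_0+\Psi_1-5\Psi_2-9\Theta_0+5\Theta_1+7\Theta_2+\Omega.\nonumber
\end{align}

Permuting the rungs preserves the inner product, and a transposition reverses the sign of every $a_i$. It follows that
\begin{equation}
(\Phi,\Psi_i)=(\Phi,\Omega)=(\Psi_i,\Theta_i)=0,\qquad(\Psi_i,\Theta_{i+1})=-(\Psi_i,\Theta_{i-1}).
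\end{equation}
All remaining products are invariant under cyclic shifts of the labels. In \eqref{comb}, the coefficients of $(\Phi,\Theta_0)$, $(\Psi_0,\Theta_1)$, $(\Psi_0,\Psi_1)$ and $(\Psi_0,\Omega)$ then cancel. What remains is $\sum_n(2B_n,\tfrac23\tilde F_n)=20\|\Phi\|^2+4\|\Psi_0\|^2$. Therefore
\begin{equation}\label{squares}
-6V_1-2V_2+3V_3+24V_4=-\tfrac18\left(5\|\Phi\|^2+\|\Psi_0\|^2\right).
\end{equation}

\subsubsection{Three-dimensional isotropic equipartition}

We check that $\Phi\ne0$ for the Euler equation with a spherical cutoff. Contract $\Phi$ with polarizations $\epsilon_j\perp\mathbf k_j$, where $\mathbf k_1+\mathbf k_2+\mathbf k_3=0$. Put $S_j=\mathbf k_j\epsilon_j^T+\epsilon_j\mathbf k_j^T$, which is symmetric and traceless.

As the $\mathbf k_j$ tend to zero, the leading term is a nonzero constant times the average of $\tr(S_1PS_2PS_3P)$ over unit vectors $\mathbf n$, with $P=1-\mathbf n\mathbf n^T$. This average is symmetric in the $S_j$, so it is fixed by its value for $S_j=S$. Now
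\begin{equation}
\tr(SP)^3=\tr S^3-3\,\mathbf n\cdot S^3\mathbf n+3(\mathbf n\cdot S\mathbf n)(\mathbf n\cdot S^2\mathbf n)-(\mathbf n\cdot S\mathbf n)^3 ,
\end{equation}
and its average is $(1-1+\tfrac25-\tfrac8{105})\tr S^3=\tfrac{34}{105}\tr S^3$.

Take $\epsilon_1=\epsilon_2$ to be the unit normal to the plane of the wave-vectors, and take $\epsilon_3$ in that plane. Then $\tr(S_1S_2S_3)=(\epsilon_3\cdot\mathbf k_1)(k_1^2-k_2^2)$, which is nonzero for a scalene triangle.

\result{3}{The Wyld-Lee closure with $L=1$ violates stationarity at order $\lambda^6$ for every system in absolute equilibrium, unless both $\Phi$ and $\Psi_0$ vanish. In particular, it does so for three-dimensional isotropic equipartition.}

\subsubsection{A single triad}

The equal-time spectrum can drift as well. Three cosine modes of the two-dimensional Euler equation obey $\dot u_1=\lambda A_1u_2u_3$ and its cyclic permutations, with $A_1\propto k_2^2-k_3^2$ and so on (cf.\ \cite{K63}). Thus $A_1+A_2+A_3=0$.

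Put modes $1,2,3$ on the legs at $1,2,0'$. This fixes the mode on every line, and gives $B_{\rm I}=A_2^2A_3$, $B_{\rm II}=A_1^2A_2$ and $B_{\rm III}=A_2A_3^2$. Let $[abc]$ be the sum of $A_1^aA_2^bA_3^c$ over the six permutations of the modes. At equal times, \eqref{DT} becomes
\begin{equation}
\frac{dT_{123}}{dt}=-\frac{\lambda^5t^4}{24}\big(18\,[311]+17\,[221]+11\,[320]\big).
\end{equation}
With $\sigma=A_1A_2A_3(A_1^2+A_2^2+A_3^2)$, we have $[311]=2\sigma$, $[221]=-\sigma$ and $[320]=\sigma/2$. Since $dC_{aa}/dt=2\lambda A_aT_{123}$, the closure gives
\begin{equation}
C_{aa}(t,t)=1-\frac{49}{720}\,A_a\,\sigma\,(\lambda t)^6+O\big((\lambda t)^8\big).
\end{equation}
The exact value, and the value in the MSR closure, is $1$.

\subsection{Higher Truncations and Two-Vertex Closures}

Let $L\ge1$, and let $\cS$ omit $\beta$ or $\gamma$. We construct a system for which the closure $(\cS,L)$ fails at the first possible order.

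Take a cycle of $n=2L+2$ vertices and join opposite vertices by chords. A set consisting of several arcs has $d\ge4$. A single arc of $j$ vertices has $d=2+\min(j,n-j)$. So the graph has no cut of fewer than three lines, and its only three-line cuts isolate single vertices.

Replace one vertex $z$ by a triangle, with $z_1,z_2$ on the cycle and $z_3$ on the chord. Choose a vertex $o$ that is neither $z$ nor opposite to $z$, and let $e$ be its chord. Removing $o$ leaves a skeleton with $2L+3$ vertices. By (i), its only proper block with more than one vertex is the triangle.

Put one mode on each line of the graph. At each vertex put one triad, with three couplings of zero sum, so that \eqref{cyc} holds. At $o$, let the coupling on $e$ be $1$. At every other vertex outside the triangle, let the couplings be $+1$ and $-1$ on the two cycle lines and $0$ on the chord. At $z_1$ and $z_2$, let the coupling on the line leaving the triangle be $1$. Finally, multiply the couplings at each vertex $v$ by a parameter $s_v$.

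The exact $T$ vanishes at equal times. So at order $\lambda^{2L+4}$, the derivative $dC_{ee}(t,t)/dt$ is minus the contribution of the omitted diagrams. Consider the coefficient of $\prod_vs_v$. Each triad is used once, and bare lines do not change the mode, so the diagram must be our graph cut at $e$. The coupling at the other end of $e$ is zero, so the leftmost vertex is $o$. The omitted markings are those in which the type of the triangle is not in $\cS$.

If both $z_1$ and $z_2$ mark their exits, the marks on the cycle are forced to run along the two arcs to $o$. There are two cases.

If $\cS=\{\alpha,\beta\}$, give $z_3$ coupling $1$ on its chord. Exactly one marking of type $\gamma$ survives, and it is nonzero.

If $\beta\notin\cS$, give $z_3$ coupling $0$ on its chord and $\pm1$ towards $z_1,z_2$. No marking of type $\gamma$ survives, and two of type $\beta$ do. They have opposite signs, and their time integrals are
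\begin{equation}
\frac{t^{2L+3}}{(j+1)!\,j'!}\qquad\text{and}\qquad\frac{t^{2L+3}}{j!\,(j'+1)!},
\end{equation}
where $j$ and $j'$ count the vertices on the two arcs. Since $o$ is not opposite to $z$, we have $j\ne j'$, and the two terms do not cancel.

In both cases the drift is a nonzero polynomial in the $s_v$. Combining this with Result 2 gives the following.

\result{4}{For $L\ge1$, the closure $(\cS,L)$ preserves equilibrium in all systems obeying \eqref{cyc} if and only if $\cS=\{\alpha,\beta,\gamma\}$. For any other $\cS$, it agrees with the MSR closure through order $\lambda^{2L+2}$ and in general differs from it at order $\lambda^{2L+4}$.}

\subsection{Arbitrary One-Vertex Closures}

One might hope to repair the Wyld-Lee closure by choosing its diagrams differently. Call a closure a \emph{finite one-vertex closure} if it uses \eqref{dyson} and has the following three properties.
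\begin{enumerate}
\item Its vertex $\cM^\alpha$ equals $\lambda M$, plus Wyld's one-loop diagrams, plus any finite linear combination of higher skeletons in $R$, $C$ and $\cM^\alpha$.
\item Its $\Sigma_R$ has Lee's form \eqref{sr}, with $\cM^\beta$ replaced by any finite linear combination of diagrams.
\item Its $\Sigma_C$ is any finite linear combination of two-leg diagrams with both legs marked.
\end{enumerate}
In items 2 and 3 the lines are $R$ and $C$, and each vertex may be $\lambda M$ or $\cM^\alpha$. All coefficients are numbers independent of the system. This class includes the truncations of both Wyld's correlator equation and the improved one.

\subsubsection{The random oscillator}

An isosceles Euler triad has couplings proportional to $(1,-1,0)$. With $\psi=(u_1,u_2)$ and $b=u_3$, it is Kraichnan's random oscillator \cite{K61}:
\begin{equation}
\dot\psi=\lambda bJ\psi,\qquad\dot b=0,\qquad J^T=-J,\qquad J^2=-1 .
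\end{equation}
A vertex cannot mark a $b$ line, so a closed $\psi$ loop would be a propagator loop. Each nonzero diagram is therefore a single $\psi$ chain, with its vertices paired by the constant correlator $\langle b^2\rangle=1$. The $\cM^\beta$ term in \eqref{sr} vanishes, since it requires a $b$ propagator.

Let $\rho(p)$ be the Laplace transform of the $\psi$ propagator. Let $\mu(p)J$ be that of the vertex, integrated over the time of its $b$ leg. Put $x=\mu\rho$ and $r=\lambda\rho$.

A vertex diagram with $2m+1$ vertices has the value $(-1)^m\mu x^{2m}J$. Exactly one of the one-loop diagrams survives. The vertex and propagator equations become
\begin{equation}\label{osc}
r=r(x)=x+x^3+\cdots,\qquad p\rho=1-rx ,
\end{equation}
where $r(x)$ is an odd polynomial of some degree $N\ge3$.

Let $c(p,p')$ be the double Laplace transform of the $\psi$ correlator, and let primes denote evaluation at $p'$. A chain in $\Sigma_C$ has both ends marked, so it contains exactly one $\psi$ correlator. With the external propagators attached, it equals $\pm c$ times a monomial in $x,r,x',r'$. Before symmetrization, the correlator equation is therefore
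\begin{equation}\label{cosc}
c=\rho\rho'+\kappa(x,x')\,c ,
\end{equation}
where $\kappa$ is a \emph{polynomial}.

Suppose that the correlator is stationary. It equals the propagator at $t'=0$, so it is the propagator at lag $t-t'$. The propagator is an even series in its lag. Thus at each order in $\lambda$, the correlator is a single polynomial in $t,t'$ on the whole quadrant. Equation \eqref{evol} is then a polynomial identity for $t>t'$, and it extends to all $t,t'\ge0$. So \eqref{cosc} holds whether or not $\Sigma_C$ is symmetrized.

Stationarity also gives $c=(\rho+\rho')/(p+p')$. Substituting this in \eqref{cosc} and using \eqref{osc}, we find
\begin{equation}\label{ward}
\kappa(x,x')\,\big[r(x)+r(x')\big]=r(x)\,r(x')\,(x+x').
\end{equation}
Since $x=\lambda/p+\cdots$ and $x'=\lambda/p'+\cdots$ are independent, this is an identity between polynomials. Its terms of highest degree require $x^N+x'^N$ to divide $x^Nx'^N(x+x')$. Setting $x'=e^{i\pi/N}x$ shows that this is impossible for $N\ge3$. The correlator is therefore not stationary.

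Equation \eqref{ward} also shows what the second MSR vertex supplies. For $r=x+x^3$, it requires $\kappa=rr'/(1+x^2-xx'+x'^2)$. This is an infinite geometric series, produced by the self-consistent equation for $\cM^\beta$.

\subsubsection{Isotropic flow}

The same obstruction appears in an isotropic equilibrium. For the two-dimensional Euler equation on $\varepsilon\le q\le2$, the covariance $U(q)P(\mathbf q)$ with $U\propto(q^2-q_0^2)^{-1}$ and $q_0<\varepsilon$ is an absolute equilibrium \cite{K67}. Normalize $\int U\,d^2q=1$. This integral diverges before normalization as $q_0\uparrow\varepsilon$. We can therefore let $\varepsilon\to0$ with $q_0$ so close to $\varepsilon$ that the weight of $q>2\varepsilon$ tends to zero. Fix $|\mathbf k|=1$.

At each order, the closure's correlator is a finite sum $\sum_gw_g(t,t')I_g$ over primitive diagrams. The time integral $w_g$ does not depend on the system. The wave-vector integral $I_g$ does not depend on the closure.

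In $I_g$, the wave-vectors of the $m$ correlators joining the two propagator trees add up to $\mathbf k$. The largest of them has $q\ge1/m$, where $U(q)/U(1)$ is bounded. Divide $I_g$ by $U(1)$ and use momentum conservation to eliminate this wave-vector. The integrand is then bounded, and every other correlator is integrated against a probability measure that concentrates at zero.

In the limit, a vertex whose marked line has zero wave-vector vanishes, because $M(\mathbf q)=O(q)$. What remains is a single chain carrying $\mathbf k$. Each of its vertices contributes $\mp i\,\mathbf k\cdot\mathbf v$, where $\mathbf v$ is a frozen isotropic Gaussian velocity. Thus $I_g/U(1)$ tends to its value for the random oscillator with $b=\mathbf k\cdot\mathbf v$. The nonstationary term found above therefore persists for small $\varepsilon$.

\result{5}{No finite one-vertex closure preserves equilibrium in general. Each gives a nonstationary correlator for an isosceles Euler triad, and for some homogeneous isotropic equilibrium of the truncated two-dimensional Euler equation.}

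\section{Conclusion}

The Wyld and MSR formalisms are equivalent to all orders. The reason is that blocks do not cross, so Wyld's vertex can be resummed without the other two. The fourth-order agreement found by Berera, Salewski, and McComb thus extends to the complete series, and Wyld's original correlator equation needs no correction.

The closures are not equivalent. For the one-loop vertex equations, fourth order is the last at which they agree. At sixth order the Wyld-Lee closure disturbs three-dimensional equipartition, which the MSR closure preserves. Among the loop truncations that renormalize Wyld's vertex, preserving equilibrium requires all three vertices, and no finite selection of one-vertex diagrams can replace them. In this sense the objection of MSR is justified for closures, although not for the formalism.

These results have limits. The all-orders equivalence is an identity of formal power series, and we make no claim about their convergence. For $L\ge2$ we have proved failure of the Wyld-Lee closure in the systems described above, but not for three-dimensional equipartition. The counterexamples for $\cS=\{\alpha,\beta\}$ are networks of triads and not truncations of the Euler equation. Finally, preserving equilibrium does not establish that the MSR closures are realizable, or that they give the correct inertial range.

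\end{document}
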